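\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\Ad{\operatorname{Ad}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\EP{\operatorname{EP}}
\newcommand\IC{\operatorname{IC}}
\newcommand\im{\operatorname{Im}}
\newcommand\gr{\operatorname{gr}}
\newcommand\rank{\operatorname{rank}}
\newcommand\Cas{\operatorname{Cas}}
\newcommand\fk[1]{{\mathfrak #1}}
\newcommand\C[1]{{\mathcal #1}}
\newcommand\bb[1]{{\mathbb #1}}
\newcommand\frg{\fk g}
\newcommand\frk{\fk k}
\newcommand\frs{\fk s}
\newcommand\frh{\fk h}
\newcommand\frb{\fk b}
\newcommand\frq{\fk q}
\newcommand\frl{\fk l}
\newcommand\fru{\fk u}
\newcommand\twedge{{\textstyle\bigwedge}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
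\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Dirac cohomology and extensions]{Dirac cohomology and extensions of irreducible Harish-Chandra modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected linear semisimple Lie group. In equal rank, the
Euler-Poincar\'e pairing of two Harish-Chandra modules is the pairing
of their Dirac indices. We lift this identity to the individual $\Ext$
groups. For any two irreducible modules in the block of a discrete
series, unitary or not, the $\Ext$ groups are the graded pieces of a
natural filtration on the space of maps between their Dirac
cohomologies. We give a closed formula for the dimension of each
group. In arbitrary rank we prove the same isomorphism for unitary
modules with nonzero $(\frg,K)$-cohomology. We show that it can fail at
singular infinitesimal character, and for general irreducible modules
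in unequal rank.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
\subsection{}
Since the constructions of the discrete series by Parthasarathy
\cite{P} and Atiyah-Schmid \cite{AS}, the Dirac operator has been used
to turn cohomological questions about representations into questions
about the maximal compact subgroup. The model result concerns a
finite-dimensional module and a unitary module: the $\Ext$ groups
between them can be read off from their Dirac cohomologies
(\cite{BW}, \cite{VZ}, \cite{HKP}). The proof is a form of Hodge theory,
and it depends on positivity.

For general modules there is a statement about Euler characteristics.
Barbasch, Pand\v zi\'c and Trapa \cite{BPT} proved that the alternating
sum of the $\Ext$ groups is the pairing of the Dirac indices, and they
found a twisted version for groups of unequal rank. The equal rank
identity was conjectured by Renard \cite{R}, and also follows from
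\cite{HMS} combined with \cite{H} or \cite{R}. At the end of their
introduction, the authors of \cite{BPT} note that for two discrete
series the identity holds without signs, by a theorem of Schmid
\cite{Sch}, and they raise the question of explaining this through the
Dirac operator.

In this paper we show that the identity without signs holds for all
irreducible modules in the block of a discrete series, and that it
comes from a canonical isomorphism which respects products. We first
set up the notation, and then state the results.

\subsection{}
Let $G$ be a connected semisimple Lie group, contained in a connected
complexification $\bb G$. Let $\theta$ be a Cartan involution,
$K=G^\theta$, and $\frg=\frk\oplus\frs$ the complexified Cartan
decomposition. We write $\bb K\subset\bb G$ for the complexification
of $K$, and $K^\dagger$ for the spin double cover of $K$. All $\Ext$
groups are taken in the category of all $(\frg,K)$-modules. A
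\emph{block} is a class of irreducible modules for the equivalence
relation generated by $\Ext^1(X,Y)\ne0$. All $\Ext$ groups between
modules in different blocks vanish (\cite{V2}, Section 9.2).

Choose a basis $Z_i$ of $\frs$ which is orthonormal for the Killing
form. Let $C(\frs)$ be the Clifford algebra, with $Z_i^2=-1$, and let
$S$ be a spin module. The Dirac operator $D=\sum Z_i\otimes Z_i\in
U(\frg)\otimes C(\frs)$ satisfies Parthasarathy's formula
\begin{equation}\label{Dsq}
D^2=-(\Cas_\frg\otimes1+\|\rho_\frg\|^2)+(\Cas_{\frk_\Delta}+\|\rho_\frk\|^2),
\end{equation}
where $\frk_\Delta$ is the diagonal copy of $\frk$; see \cite{HP2}.
For a $(\frg,K)$-module $X$, the operator $D$ acts on $X\otimes S$, and
the Dirac cohomology is the $K^\dagger$-module
\[
H_D(X)=\ker D/(\ker D\cap\im D).
\]
Suppose $X$ has finite length and infinitesimal character $\Lambda$.
Then $H_D(X)$ is finite-dimensional. By Vogan's conjecture, proved in
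\cite{HP1}, a $K^\dagger$-type $E_\gamma$ of highest weight $\gamma$
can occur in it only if $\gamma+\rho_\frk$ is conjugate to $\Lambda$.

Put $c=1$ if $\dim\frs$ is even, and $c=2$ if it is odd. For modules
$X,Y$ of finite length with the same infinitesimal character, set
\[
\C H(X,Y)=\Hom_{K^\dagger}\big(H_D(X),H_D(Y)\big)^{\oplus c},\qquad
\C C(X,Y)=\big(\Hom_{\bb C}(X,Y)\otimes C(\frs)\big)^K .
\]
An element $f\in\C C(X,Y)$ is an operator from $X\otimes S$ to
$Y\otimes S$. If $f$ is even and commutes with $D$, or is odd and
anticommutes with $D$, it induces a map on Dirac cohomology. We view
this map as an element of $\C H(X,Y)$. When $c=2$, we use the first
copy for even $f$ and the second copy for odd $f$.

\begin{definition}\label{d:filt}
$F_i\C H(X,Y)$ is the subspace spanned by the maps induced by such $f$
of Clifford degree at most $i$. We write $\gr_i=F_i/F_{i-1}$.
\end{definition}

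We will see that this filtration is exhaustive, and that taking the
leading term of $f$ identifies $\gr_i\C H(X,Y)$ with a subquotient of
$\Ext^i(X,Y)$. The question studied here is when the subquotient is
the whole group, so that
\begin{equation}\label{hodge}
\gr_i\C H(X,Y)\cong\Ext^i(X,Y)\qquad\text{for all }i.
\end{equation}
Isomorphisms obtained in this way take composition of maps to the
Yoneda product.

\subsection{Equal Rank Case}
The irreducible modules with the infinitesimal character of a given
finite-dimensional representation of $\bb G$ are parametrized by pairs
$\xi=(\C O,\C L)$. Here $\C O$ is a $\bb K$-orbit on the flag variety
and $\C L$ is an irreducible equivariant local system on $\C O$. We
identify a module with its parameter. Let $d(\xi)=\dim\C O$, and let
$a(\xi)$ be the dimension of the split part of the Cartan subalgebra
attached to $\C O$. Let $P_{\xi,X}(q)$ be the Kazhdan-Lusztig-Vogan
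polynomials; the normalization is recalled in Subsection
\ref{ss:orbits}. The following is our main result.

\begin{theorem}\label{t:main}
Assume $\rank\frg=\rank\frk$. Let $X$ and $Y$ be irreducible
$(\frg,K)$-modules with the same infinitesimal character, with $X$ in
the block of a discrete series.
\begin{enumerate}
\item The isomorphism \eqref{hodge} holds. In particular,
\[
\sum_i\dim\Ext^i(X,Y)=\dim\Hom_{K^\dagger}\big(H_D(X),H_D(Y)\big).
\]
\item $\Ext^i(X,Y)=0$ unless $i\equiv d(X)+d(Y)\pmod 2$.
\item The polynomial $e_{X,Y}(t)=\sum_i\dim\Ext^i(X,Y)\,t^i$ is given by
\begin{equation}\label{formula}
e_{X,Y}(t)=\sum_\xi(1-t^2)^{a(\xi)}\;t^{d(X)+d(Y)-2d(\xi)}\,
P_{\xi,X}(t^{-2})\,P_{\xi,Y}(t^{-2}).
\end{equation}
\end{enumerate}
\end{theorem}

Neither module is required to be unitary, Hermitian, standard or
finite-dimensional. For two discrete series we recover Schmid's
vanishing theorem. For $X=Y$ the trivial module of $SL(2,\bb R)$, the
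right side of \eqref{formula} is $2t^2+(1-t^2)=1+t^2$. As this example
shows, it is part of the theorem that the right side has nonnegative
coefficients. Another consequence is that the Yoneda algebra of the
whole block is the associated graded of a semisimple algebra
(Corollary \ref{c:yoneda}).

Recall that in equal rank $S=S^+\oplus S^-$, and that the Dirac index
is the virtual module $I(X)=H_D(X)^+-H_D(X)^-$. The next theorem shows that, at regular
infinitesimal character, Theorem \ref{t:main} covers every irreducible module
which the Dirac operator can see.

\begin{theorem}\label{t:block}
Assume $\rank\frg=\rank\frk$, and let $X$ be irreducible with regular
infinitesimal character. The following are equivalent:
\begin{enumerate}
\item $X$ is in the block of a discrete series;
\item $\Ext^i(X,X)=0$ for all odd $i$;
\item $I(X)\neq0$;
\item $H_D(X)\ne0$.
\end{enumerate}
\end{theorem}

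The new condition here is (2). The equivalence of (3) and (4) is in
\cite{H}, Theorem 9.1, and that of (1) and (3) can also be extracted
from Vogan's duality \cite{V4}.

\subsection{Unequal Rank Case}
Now let the ranks be arbitrary. By \cite{VZ} and \cite{SR}, the
irreducible unitary modules with the infinitesimal character of a
finite-dimensional representation of $\bb G$ are the modules
$A_\frq(\lambda)$ with that infinitesimal character. Here
$\frq=\frl\oplus\fru$ is a $\theta$-stable parabolic subalgebra, and
$\lambda$ is the corresponding highest weight of the
finite-dimensional representation. Write $R(\frq)=\dim(\fru\cap\frs)$.

\begin{theorem}\label{t:unitary}
Let $X=A_\frq(\lambda)$ and $Y=A_{\frq'}(\lambda')$ be two such
modules with the same infinitesimal character. Then \eqref{hodge}
holds. Let $\frq_1,\dots,\frq_m$ represent the $\bb K$-conjugacy
classes of those subalgebras $\frq\cap\Ad(k)\frq'$, $k\in\bb K$, which
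are parabolic, and let $L_j\subset G$ be their Levi subgroups. Then
\begin{equation}\label{extaq}
\Ext^i(X,Y)\cong\bigoplus_{j=1}^m H^{i-n_j}(\frl_j,L_j\cap K;\bb C),
\qquad n_j=2R(\frq_j)-R(\frq)-R(\frq').
\end{equation}
If the actions of $\theta$ on $X$ and $Y$ are normalized to be trivial
on the lowest $K$-types, then $\theta$ acts on $\Ext^i(X,Y)$ by
$(-1)^i$.
\end{theorem}

So for these modules the twisted Euler-Poincar\'e pairing of
\cite{BPT} has no cancellation either: the trace of $\theta$ on
$\EP_\theta(X,Y)$ is the total dimension of the $\Ext$ groups. For
$\frq=\frg$, \eqref{extaq} is the formula of Vogan and Zuckerman.

\subsection{Summary}
Section \ref{s:dirac} is algebraic. The supercommutator with $D$ is a
differential on $\C C(X,Y)$. Its cohomology is $\C H(X,Y)$, and its
leading term is the differential which computes $\Ext$. The idea of
placing the Dirac operators and the $\Ext$ differential on the same
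space is due to Renard \cite{R}. The main result is Proposition
\ref{p:compare}, which says in particular that \eqref{hodge} holds
whenever $\Ext$ is concentrated in one parity. Thus parity takes the
place of the positivity used in Hodge theory. We obtain the parity
from geometry, and we do not have a proof of it which uses only the
Dirac operator.

Section \ref{s:loc} contains the geometric preparation. Its
ingredients are known. The description of $\Ext$ by equivariant
sheaves rests on Bernstein-Lunts \cite{BL2}, and the parity of stalks
is due to Lusztig-Vogan \cite{LV}. The orbit by orbit computation of
equivariant extensions is the method used for category $\C O$ in
\cite{BGS} and for real groups by Soergel \cite{So}; the formula for
category $\C O$ goes back to Vogan \cite{V1}. Generating the principal
block from the closed orbits is a basic tool of Bezrukavnikov-Vilonen
\cite{BV} and Larson-Romanov \cite{LR}. The equivariant extension
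groups studied in these papers are infinite-dimensional, and differ from the
$\Ext$ groups of $(\frg,K)$-modules. The passage from the former to the
latter is a Koszul complex, which cannot be evaluated from dimensions
alone.

In Section \ref{s:equal} we show that in the block of a discrete
series this Koszul complex is a resolution, and we prove Theorems
\ref{t:main} and \ref{t:block}. As an application we get a Hodge
theorem for cocompact lattices with infinite-dimensional, possibly
nonunitary coefficients. For earlier results on $\Ext^1$, and on the
cases where one module is standard or finite-dimensional, see Chapter
9 of \cite{V2} and \cite{V3}. For related computations in the
$p$-adic setting, see \cite{OS} and \cite{CZ}. Theorem
\ref{t:unitary} is proved in Section \ref{s:unitary}.

Finally, Section \ref{s:examples} shows the limits of \eqref{hodge}.
It fails for two irreducible modules in the block of the trivial
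representation of $SL(3,\bb C)$. It also fails for a unitary module of
the equal rank group $SO_0(4,3)$ which has nonzero Dirac cohomology
and singular infinitesimal character. In these generalities we
obtain only the inequality \eqref{ineq}.

\section{The Dirac operator on the $\Ext$ complex}\label{s:dirac}

In this section the ranks are arbitrary, and $X$ and $Y$ are modules
of finite length with the same infinitesimal character. We write
$\C C=\C C(X,Y)$.

\subsection{The differential}
For $f\in\C C$ of parity $|f|$, put
\[
\delta f=Df-(-1)^{|f|}fD.
\]
Since $f$ is $K$-invariant, it commutes with $\frk_\Delta$. The
element $\Cas_\frg$ acts on $X$ and $Y$ by the same scalar. So
\eqref{Dsq} gives $\delta^2f=D^2f-fD^2=0$.

\begin{lemma}\label{l:coh}
Sending a cocycle to the map it induces on Dirac cohomology gives an
isomorphism $\ker\delta/\im\delta\cong\C H(X,Y)$.
\end{lemma}
\begin{proof}
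Let $V_\gamma$ and $W_\gamma$ be the multiplicity spaces of $E_\gamma$
in $X\otimes S$ and $Y\otimes S$. They are finite-dimensional, and
\[
\Hom_{K^\dagger}(X\otimes S,Y\otimes S)=\prod_\gamma\Hom(V_\gamma,W_\gamma).
\]
If $c=1$, then $C(\frs)=\End S$, and $\C C$ is this space with its
$\bb Z/2$-grading. If $c=2$, then the even part and the odd part of
$C(\frs)$ are each isomorphic to $\End S$. So the even part and the odd
part of $\C C$ are each a copy of this space. In both cases $\delta$
acts factor by factor.

By \eqref{Dsq}, $D^2$ is a scalar $s_\gamma$ on $V_\gamma$. There is
a $D$-stable decomposition $V_\gamma=V^0\oplus V'$ such that $D=0$ on
$V^0$, and such that $Dh+hD=1$ on $V'$ for some operator $h$. Indeed,
if $s_\gamma\ne0$ we take $V^0=0$ and $h=D/(2s_\gamma)$. If
$s_\gamma=0$, this is the usual splitting of a complex into its
cohomology and a contractible complex. For $c=1$ we take the
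decomposition graded and $h$ odd. The space $V^0$ is the multiplicity
space of $E_\gamma$ in $H_D(X)$. Decompose $W_\gamma=W^0\oplus W'$ in
the same way.

The differential vanishes on $\Hom(V^0,W^0)$. If $f:V_\gamma\to W'$
satisfies $Df=\pm fD$, then $f=D(hf)\pm(hf)D$ is a coboundary. If
$f:V'\to W^0$ satisfies $Df=\pm fD$, then $\pm f=D(fh)\pm(fh)D$ is a
coboundary. The lemma follows.
\end{proof}

\subsection{Leading terms}
Identify $C(\frs)$ with $\twedge\frs$ by the Chevalley map. For
$Z\in\frs$ and homogeneous $\omega$ we have
\[
Z\cdot\omega=Z\wedge\omega-\iota_Z\omega,\qquad
(-1)^{|\omega|}\omega\cdot Z=Z\wedge\omega+\iota_Z\omega .
\]
Hence $\C C=\bigoplus_i\C C^i$ with
$\C C^i=\Hom_K(\twedge^i\frs,\Hom_{\bb C}(X,Y))$, and
$\delta=d+\partial$, where
\begin{align*}
d(\varphi\otimes\omega)&=\sum_i(Z_i\varphi-\varphi Z_i)\otimes Z_i\wedge\omega,\\
\partial(\varphi\otimes\omega)&=-\sum_i(Z_i\varphi+\varphi Z_i)\otimes\iota_{Z_i}\omega.
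\end{align*}
The operator $\partial$ has degree $-1$. Because
$[\frs,\frs]\subset\frk$, the operator $d$ is the differential of
relative Lie algebra cohomology. So $H^i(\C C,d)=\Ext^i(X,Y)$, and
these spaces are finite-dimensional (\cite{BW}, Chapter I).

Let $F_i=\bigoplus_{j\le i}\C C^j$, and let $\sigma_i:F_i\to\C C^i$ be
the projection. Put
\[
\C Z^i=\sigma_i(F_i\cap\ker\delta),\qquad \C N^i=\sigma_i(F_i\cap\im\delta).
\]
By Lemma \ref{l:coh} and Definition \ref{d:filt}, $\sigma_i$ induces
an isomorphism
\begin{equation}\label{subq}
\gr_i\C H(X,Y)\cong\C Z^i/\C N^i,\qquad\text{where}\quad
d\C C^{i-1}\subset\C N^i\subset\C Z^i\subset\ker d.
\end{equation}
The precise meaning of \eqref{hodge} is that the first and last of
these inclusions are equalities in $\C C^i$ for every $i$. The leading
term of a Clifford product is the exterior product of the leading
terms. So \eqref{subq} takes composition to the cup product of
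cochains, which induces the Yoneda product.

\begin{proposition}\label{p:compare}
We have
\begin{equation}\label{ineq}
\sum_i\dim\Ext^i(X,Y)\ \ge\ c\,\dim\Hom_{K^\dagger}\big(H_D(X),H_D(Y)\big),
\end{equation}
with equality if and only if \eqref{hodge} holds. If $\Ext^i(X,Y)$ is
nonzero only for $i\equiv\epsilon\pmod2$, then \eqref{hodge} holds, and
$\C H(X,Y)$ is concentrated in parity $\epsilon$.
\end{proposition}
\begin{proof}
The first statement follows from \eqref{subq}. Assume now the parity
condition. For $i\not\equiv\epsilon$ all four spaces in \eqref{subq}
coincide, so let $i\equiv\epsilon$.

We use the following reduction. Let $j\not\equiv\epsilon$, and let
$g\in F_j$ have the parity of $j$ and satisfy $\delta g\in F_j$. Then
$d\sigma_j(g)=0$, so $\sigma_j(g)=dh$ for some $h\in\C C^{j-1}$. Thus
$g-\delta h\in F_{j-2}$, and this element has the same coboundary as
$g$. Repeating the reduction shows that a cocycle in $F_j$ of the
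parity of $j$ lies in $\delta F_{j-1}$. In particular $\C H(X,Y)$ is
concentrated in parity $\epsilon$.

Let $f\in\C C^i$ satisfy $df=0$. Then $\delta f\in F_{i-1}$ is a
cocycle of the parity of $i-1$, so $\delta f=\delta h$ with $h\in
F_{i-2}$. Hence $f=\sigma_i(f-h)\in\C Z^i$.

Finally, an element of $\C N^i$ has the form $\sigma_i(\delta g)$,
with $\delta g\in F_i$ and $g$ of the parity of $i-1$. By the
reduction we may assume that $g\in F_{i-1}$. Then
$\sigma_i(\delta g)=d\sigma_{i-1}(g)$.
\end{proof}

\section{Computations on the flag variety}\label{s:loc}

The ranks are still arbitrary. We consider modules with the
infinitesimal character of a finite-dimensional representation of
$\bb G$. Translation to the trivial infinitesimal character is an
equivalence of categories, and by adjunction it preserves $\Ext$
groups (\cite{KV}, Chapter VII). So in computing $\Ext$ we may assume
that the infinitesimal character is trivial.

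\subsection{Orbits and local systems}\label{ss:orbits}
Let $\C B$ be the variety of Borel subalgebras of $\frg$, and let
$D_{\bb K}(\C B)$ be the equivariant derived category \cite{BL1}. By
\cite{BB} and the Riemann-Hilbert correspondence, an irreducible
module $X$ with parameter $(\C O,\C L)$ corresponds to the perverse
sheaf $\C X=\IC(\C O,\C L)$. We use the following facts from \cite{LV}
and \cite{V3}.

\smallskip
(a) Each $\frb\in\C O$ contains a $\theta$-stable Cartan subalgebra
$\fk t\oplus\fk a$, with $\fk t\subset\frk$ and $\fk a\subset\frs$. We
put $a(\C O)=\dim\fk a$. The stabilizer of $\frb$ in $\bb K$, modulo
its unipotent radical, is abelian with Lie algebra $\fk t$, and its
component group has exponent at most $2$. So $\C L$ has rank one, and
$\C L$ and $\C X$ are self-dual. Also $H^*_{\bb K}(\C O,\C L)=0$ for
nontrivial $\C L$, and $H^*_{\bb K}(\C O)=S(\fk t^*)$ with $\fk t^*$
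in degree $2$.

\smallskip
(b) The cohomology sheaves $H^i(\C X)$ vanish unless $i\equiv d(X)
\pmod 2$. For $\xi=(\C O',\C L')$, the coefficient of $q^k$ in
$P_{\xi,X}(q)$ is the multiplicity of $\C L'$ in
$H^{2k-d(X)}(\C X)|_{\C O'}$.

\smallskip
(c) For a simple root $\alpha$, let $\pi_\alpha:\C B\to\C B_\alpha$ be
the corresponding $\bb P^1$-fibration. Let $\theta$ act on the roots
through the Cartan subalgebra in (a). If $\theta\alpha$ is negative,
the fibers of $\C O\to\pi_\alpha(\C O)$ are isomorphic to
$\bb C^\times$ when $\theta\alpha=-\alpha$, and to $\bb C$ otherwise.

\subsection{Extensions}
Let $\bb H$ be the abstract Cartan subgroup of $\bb G$, with Lie
algebra $\frh$, dimension $r$ and Weyl group $W$. Let $\bb N$ be a
maximal unipotent subgroup, so that $p:\widetilde{\C B}=\bb G/\bb N\to
\C B$ is a principal $\bb H$-bundle. The following is a form of the
localization theorem of Bernstein and Lunts. We include the deduction
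because it is important that $\widetilde{\C B}$ appears, and not $\C B$.

\begin{proposition}\label{p:BL}
For irreducible $X$ and $Y$,
\[
\Ext^i(X,Y)\cong\Hom_{D_{\bb K}(\widetilde{\C B})}(p^*\C X,p^*\C Y[i])
=H^i_{\bb K}\big(\widetilde{\C B},\,p^*R\C Hom(\C X,\C Y)\big).
\]
\end{proposition}
\begin{proof}
In this proof we view $\C X$ and $\C Y$ as $\C D$-modules. Let $\C D$
be the sheaf of differential operators on $\widetilde{\C B}$. By
\cite{BL2}, the derived category of $(\frg,K)$-modules agrees with the
equivariant derived category of the pair, and the functor
$\C D\otimes^L_{U(\frg)}(\cdot)$, with values in the $\bb K$-equivariant
derived category of $\C D$-modules, is left adjoint to $R\Gamma$. Thus
\[
\Hom\big(\C D\otimes^L_{U(\frg)}X,\ p^*\C Y[i]\big)\cong
\Hom\big(X,\ R\Gamma(\widetilde{\C B},p^*\C Y)[i]\big).
\]
The vector fields of the $\bb H$-action commute with $\bb G$. So $\frh$
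acts on both sides, compatibly with the isomorphism. We compare the
generalized weight spaces for the weight $0$.

On the right, $R\Gamma(\widetilde{\C B},p^*\C Y)$ is the direct sum of
the $R\Gamma(\C B,\C Y(\mu))$ over the characters $\mu$ of $\bb H$, and
this is its decomposition into weight spaces. The summand of weight $0$
is $Y$ by \cite{BB}.

On the left, the actions of $\frg$ and $\frh$ give a map from
$\widetilde U=U(\frg)\otimes_{Z(\frg)}S(\frh)$ to $\C D$. Since
$S(\frh)$ is free over $Z(\frg)$,
\[
\C D\otimes^L_{U(\frg)}X=\C D\otimes^L_{\widetilde U}\big(S(\frh)\otimes_{Z(\frg)}X\big).
\]
The infinitesimal character is regular. So $S(\frh)\otimes_{Z(\frg)}X$
is a direct sum of $|W|$ copies of $X$, on which $\frh$ acts by
distinct weights, one of them $0$. Both $\C D$ and $\widetilde U$ are
flat over $S(\frh)$. Hence the summand of weight $0$ is
$(\C D/\C D\frh)\otimes^L_{\widetilde U/\widetilde U\frh}X$, which is
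$p^*\C X$ by \cite{BB}.
\end{proof}

For $\C F,\C G\in D_{\bb K}(\C B)$, set
\[
M(\C F,\C G)=\bigoplus_i\Hom_{D_{\bb K}(\C B)}(\C F,\C G[i]).
\]
This is a graded module over $A=H^*_{\bb G}(\C B)=S(\frh^*)$, a
polynomial ring in $r$ generators of degree $2$. The subring
$A^W=H^*_{\bb G}(\mathrm{pt})$ acts through $H^*_{\bb K}(\mathrm{pt})$.

\begin{lemma}\label{l:gysin}
If $M=M(\C X,\C Y)$ is a free $A$-module (possibly zero), then
$\Ext^*(X,Y)\cong M/\frh^*M$ as graded vector spaces.
\end{lemma}
\begin{proof}
Factor $p$ into $r$ principal $\bb C^\times$-bundles. Their equivariant
Chern classes come from a basis $x_1,\dots,x_r$ of $\frh^*$, which is a
regular sequence on $M$. By induction on $k$, the Gysin sequence shows
that the equivariant cohomology of the pullback of
$R\C Hom(\C X,\C Y)$ to the $k$th stage is $M/(x_1,\dots,x_k)M$. Now
apply Proposition \ref{p:BL}.
\end{proof}

\begin{lemma}\label{l:hilbert}
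Let $X$ and $Y$ be irreducible. For each orbit $j:\C O\to\C B$, the
space $M_{\C O}=\bigoplus_i\Hom(j^*\C X,j^!\C Y[i])$ is a free module
of finite rank over $H^*_{\bb K}(\C O)$. The $A$-module $M(\C X,\C Y)$
is finitely generated, with Hilbert series
\[
\sum_\xi\frac{t^{d(X)+d(Y)-2d(\xi)}\,P_{\xi,X}(t^{-2})\,P_{\xi,Y}(t^{-2})}{(1-t^2)^{r-a(\xi)}}.
\]
\end{lemma}
\begin{proof}
By (a), there are no morphisms of odd degree between local systems in
$D_{\bb K}(\C O)$. So by (b), $j^*\C X$ is the direct sum of its
shifted cohomology sheaves. For $\xi=(\C O,\C L)$, each monomial $q^k$
in $P_{\xi,X}$ contributes a summand $\C L[d(X)-2k]$. By Verdier
duality, each monomial $q^{l}$ in $P_{\xi,Y}$ contributes a summand
$\C L[2d(\xi)-d(Y)+2l]$ to $j^!\C Y$. By (a), this pair contributes to
$M_{\C O}$ a free module on one generator of degree
$d(X)+d(Y)-2d(\xi)-2k-2l$. Pairs of distinct local systems contribute
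nothing.

Filter $\C B$ by closed unions of orbits. All the $M_{\C O}$ lie in
degrees congruent to $d(X)+d(Y)$ modulo $2$, so the resulting long
exact sequences break into short ones. Thus $M(\C X,\C Y)$ has a finite
filtration with quotients $M_{\C O}$. Finally, $H^*_{\bb K}(\C O)$ is a
quotient of $A$, with Hilbert series $(1-t^2)^{a(\C O)-r}$.
\end{proof}

\subsection{Reduction to clean sheaves}
Call a complex \emph{semisimple} if it is a finite direct sum of shifts
of irreducible perverse sheaves. For a simple root $\alpha$, put
$B_\alpha=\pi_\alpha^*\pi_{\alpha*}[1]$. By the decomposition theorem
(\cite{BBD}, \cite{BL1}), $B_\alpha$ preserves semisimple complexes.
Since $\pi_\alpha$ is proper and $\pi_\alpha^!=\pi_\alpha^*[2]$, we have
\begin{equation}\label{adj}
M(B_\alpha\C F,\C G)\cong M(\C F,B_\alpha\C G)\qquad\text{as $A^W$-modules.}
\end{equation}
We call $\IC(\C O,\C L)$ \emph{clean} if it equals
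$j_!\C L[\dim\C O]$. The next lemma is a geometric version of results
in Chapter 8 of \cite{V2}.

\begin{lemma}\label{l:clean}
Every irreducible $\C X$ is a direct summand of
$B_{\alpha_1}\cdots B_{\alpha_k}\C E$ for some clean irreducible $\C E$
and some simple roots $\alpha_1,\dots,\alpha_k$, $k\ge0$.
\end{lemma}
\begin{proof}
Let $\C X=\IC(\C O,\C L)$. We use induction on $\dim\C O$. Let $J$ be
the set of simple roots $\alpha$ such that $\theta\alpha$ is negative.

\noindent{\bf Case 1.} For some $\alpha\in J$, $\C L$ is trivial on the
fibers of $\C O\to\pi_\alpha(\C O)$. These fibers are connected, so
$\C L$ is the pullback of an equivariant local system $\C L_0$ on
$\pi_\alpha(\C O)$, and $\C X=\pi_\alpha^*\IC(\C L_0)[1]$. By (c), there
is an orbit $\C O'$ which is closed in
$\pi_\alpha^{-1}\pi_\alpha(\C O)$ and is a finite covering of
$\pi_\alpha(\C O)$. Let $\C L'$ be the pullback of $\C L_0$ to $\C O'$.
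Then $\C L_0$ is a summand of the direct image of $\C L'$. By the
decomposition theorem, $\IC(\C L_0)$ is a summand of
$\pi_{\alpha*}\IC(\C O',\C L')$. So $\C X$ is a summand of
$B_\alpha\IC(\C O',\C L')$, and $\dim\C O'=\dim\C O-1$.

\noindent{\bf Case 2.} There is no such $\alpha$. We show that $\C X$
is clean. By (c), each $\alpha\in J$ satisfies $\theta\alpha=-\alpha$,
and $\C L$ has nontrivial monodromy on the fibers $\bb C^\times$.
Therefore
\[
\pi_{\alpha*}j_!\C L=0=\pi_{\alpha*}j_*\C L,\qquad\alpha\in J.
\]
The involution $\theta$ preserves the span of $J$, and it takes the
other simple roots to positive roots outside this span. So the
parabolic subalgebra $\frq$ of type $J$ containing $\frb\in\C O$ is
$\theta$-stable, and its $\bb K$-orbit is closed. Let
$\Sigma\subset\C B$ be the preimage of this orbit. Since $\theta$ acts
by $-1$ on the roots of the Levi factor, $\C O$ is open and dense in
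$\Sigma$.

Let $\C G$ be the cone of $j_!\C L\to j_*\C L$. It is supported on
$\Sigma\setminus\C O$, and $\pi_{\alpha*}\C G=0$ for $\alpha\in J$.
Suppose $\C G\neq0$, and let $\C O'$ be an orbit of largest dimension on
which it is nonzero. The closure of $\C O'$ is a proper subset of
$\Sigma$, so for some $\alpha\in J$ it is not a union of fibers of
$\pi_\alpha$. For $x\in\C O'$, all but finitely many points of the line
$\pi_\alpha^{-1}\pi_\alpha(x)$ then lie in an orbit of dimension
$\dim\C O'+1$, where $\C G$ vanishes. Hence the stalk $\C G_x\ne0$ is a
summand of a stalk of $\pi_{\alpha*}\C G$. This is a contradiction.
\end{proof}

\section{Extensions of irreducible modules}\label{s:equal}

In this section $\rank\frg=\rank\frk$. Then an orbit $\C O$ is closed
exactly when $a(\C O)=0$. In that case $A\to H^*_{\bb K}(\C O)$ is an
isomorphism, and $\C O$ carries only the trivial local system. The
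modules attached to the closed orbits are the discrete series.

\subsection{Proofs of Theorems \ref{t:main} and \ref{t:block}}

\begin{proposition}\label{p:free}
If $X$ is in the block of a discrete series, then $M(\C X,\C Y)$ is a
free $A$-module for every irreducible $Y$.
\end{proposition}
\begin{proof}
Call an irreducible $\C X$ \emph{of free type} if $M(\C X,\C G)$ is free
over $A^W$ for all semisimple $\C G$. Call it \emph{of torsion type} if
all these modules are torsion over $A^W$.

Let $\C E$ be clean, attached to an orbit $\C O$. By Lemma
\ref{l:hilbert}, $M(\C E,\C G)$ is free over $H^*_{\bb K}(\C O)$. If
$\C O$ is closed, this ring is $A$, which is free over $A^W$. Otherwise
it has Krull dimension less than $r$, so a nonzero element of $A^W$
maps to zero in it. Thus each clean sheaf is of one of the two types,
and the discrete series are of free type.

Now let $\C X$ be arbitrary, and choose $\C E$ as in Lemma
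\ref{l:clean}. By \eqref{adj}, $M(\C X,\C G)$ is a direct summand of the
graded $A^W$-module
\[
M(\C E,\,B_{\alpha_k}\cdots B_{\alpha_1}\C G),
\]
and the second argument is semisimple. A graded direct summand of a
finitely generated graded free module is free. So $\C X$ has the same
type as $\C E$.

By Verdier duality $M(\C X,\C Y)\cong M(\C Y,\C X)$. If $\C X$ and
$\C Y$ have different types, this module is both free and torsion, so it
is zero. Then $\Ext^*(X,Y)=0$ by Lemma \ref{l:gysin}. It follows that the
type is constant on blocks.

So for $X$ in the block of a discrete series, $M(\C X,\C Y)$ is free
over $A^W$. If it is nonzero, the $r$ basic invariants form a regular
sequence on it, and it has depth $r$ as an $A$-module. By the
Auslander-Buchsbaum formula it is free over $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $G$ is linear, a discrete series has the infinitesimal character
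of a finite-dimensional representation of $\bb G$. So Section
\ref{s:loc} applies. By Proposition \ref{p:free} and Lemma
\ref{l:gysin}, $e_{X,Y}(t)$ is $(1-t^2)^r$ times the Hilbert series of
$M(\C X,\C Y)$. Lemma \ref{l:hilbert} now gives (3), and (3) implies
(2). Statement (1) follows from (2) by Proposition \ref{p:compare},
applied to $X$ and $Y$ at their original infinitesimal character.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:block}]
Theorem \ref{t:main} shows that (1) implies (2).

Assume (2). By Proposition \ref{p:compare}, $\End_{K^\dagger}H_D(X)$ is
nonzero and has no odd part. So $H_D(X)\neq0$, and $H_D(X)^+$ and
$H_D(X)^-$ have no $K^\dagger$-type in common. This gives (3), which
clearly implies (4).

Assume (4), and let $E_\gamma$ occur in $H_D(X)$. By Vogan's conjecture,
$\gamma+\rho_\frk$ is regular for $\frg$. Since $E_\gamma$ occurs in
$X\otimes S$, the weight $\gamma+\rho_\frk-\rho_\frg$ integrates to the
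compact Cartan subgroup. So there is a discrete series $X_\gamma$ with
Harish-Chandra parameter $\gamma+\rho_\frk$, and its Dirac cohomology
is $E_\gamma$ (\cite{HP1}, \cite{HKP}). By \eqref{ineq},
$\Ext^*(X_\gamma,X)\ne0$. Hence $X$ is in the block of $X_\gamma$.
\end{proof}

\subsection{Applications}
The last paragraph also shows that every $K^\dagger$-type in the Dirac
cohomology of a module in the block comes from a discrete series in the
block. Since \eqref{hodge} respects products, we get the following.

\begin{corollary}\label{c:yoneda}
Let $V$ be the direct sum of the irreducible modules in the block of a
discrete series. There is an isomorphism of graded algebras
\[
\Ext^*(V,V)\cong\gr\End_{K^\dagger}H_D(V).
\]
The algebra $\End_{K^\dagger}H_D(V)$ is a product of matrix algebras,
one for each discrete series in the block. \qed
\end{corollary}

Next, let $\Gamma\subset G$ be a torsion free cocompact lattice, and let
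$m(\pi)$ be the multiplicity of $\pi\in\widehat G$ in
$L^2(\Gamma\backslash G)$. Write $X^{-\omega}$ for the maximal
globalization of the dual of $X$. Bunke and Olbrich \cite{BO} proved
that
\begin{equation}\label{BO}
H^i(\Gamma,X^{-\omega})\cong\bigoplus_{\pi\in\widehat G}\Ext^i(X,\pi_K)^{\oplus m(\pi)}.
\end{equation}

\begin{corollary}\label{c:lattice}
Let $X$ be any irreducible module in the block of a discrete series.
The space of harmonic spinors on $\Gamma\backslash G/K$ with
coefficients in $H_D(X)^*$ has a filtration whose $i$th graded piece is
$H^i(\Gamma,X^{-\omega})$.
\end{corollary}
\begin{proof}
The space in question is the kernel of the elliptic operator $D$ on
\[
\Hom_{K^\dagger}\big(H_D(X),C^\infty(\Gamma\backslash G)\otimes S\big).
\]
For a unitary module, the kernel of $D$ is the Dirac cohomology. So
this space is $\bigoplus_\pi\Hom_{K^\dagger}(H_D(X),H_D(\pi_K))^{\oplus
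m(\pi)}$. Here and in \eqref{BO}, only those $\pi$ with the
infinitesimal character of $X$ contribute. Apply Theorem \ref{t:main}
to each of them.
\end{proof}

For the trivial module, Corollary \ref{c:lattice} is the Hodge theorem
for $\Gamma\backslash G/K$.

\section{Extensions of unitary modules}\label{s:unitary}

We return to arbitrary ranks, and prove Theorem \ref{t:unitary}. Put
$l_0=\rank\frg-\rank\frk$. Then $\dim\frs\equiv l_0\pmod 2$, so
$c\cdot4^{[l_0/2]}=2^{l_0}$.

\subsection{The $\Ext$ groups}
Suppose that $\C X=\bb C_\Sigma[\dim\Sigma]$ and
$\C Y=\bb C_{\Sigma'}[\dim\Sigma']$, where $\Sigma$ and $\Sigma'$ are
smooth orbit closures. By base change, $R\C Hom(\C X,\C Y)$ is the
dualizing complex $\omega$ of $\Sigma\cap\Sigma'$, shifted by
$-\dim\Sigma-\dim\Sigma'$. So Proposition \ref{p:BL} becomes
\begin{equation}\label{smooth}
\Ext^i(X,Y)\cong H_{\bb K}^{\,i-\dim\Sigma-\dim\Sigma'}\big(p^{-1}(\Sigma\cap\Sigma'),\,p^*\omega\big).
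\end{equation}

For a $\theta$-stable parabolic subalgebra $\frq$, let $\Sigma_\frq$ be
the set of Borel subalgebras contained in some $\bb K$-conjugate of
$\frq$. It is a smooth closed subvariety of $\C B$ of codimension
$R(\frq)$. The module $A_\frq(\lambda)$ translates to $A_\frq(0)$, which
corresponds to the constant perverse sheaf on $\Sigma_{\bar\frq}$, where
$\bar\frq$ is the complex conjugate of $\frq$; see \cite{HMSW}. The right
side of \eqref{extaq} does not change if all the parabolic subalgebras
are conjugated, so we omit the bars.

A Borel subalgebra lies in $\Sigma_\frq\cap\Sigma_{\frq'}$ if and only
if it is contained in an intersection
$\Ad(k)\frq\cap\Ad(k')\frq'$ with $k,k'\in\bb K$. This intersection is then a
$\theta$-stable parabolic subalgebra, whose type is the intersection of
the types of $\frq$ and $\frq'$. Therefore
\begin{equation}\label{disjoint}
\Sigma_\frq\cap\Sigma_{\frq'}=\Sigma_{\frq_1}\sqcup\dots\sqcup\Sigma_{\frq_m}.
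\end{equation}
Each piece is smooth, and by \eqref{smooth} it contributes
$H^{i-n_j}_{\bb K}(p^{-1}\Sigma_{\frq_j})$ to $\Ext^i(X,Y)$. Let
$\bb Q_j\supset\bb L_j$ be the subgroups of $\bb G$ with Lie algebras
$\frq_j\supset\frl_j$, and take $\bb N\subset\bb Q_j$. Then
$p^{-1}\Sigma_{\frq_j}=\bb K\times_{\bb K\cap\bb Q_j}\bb Q_j/\bb N$.
Unipotent groups are contractible, so
\[
H^*_{\bb K}(p^{-1}\Sigma_{\frq_j})=H^*\big((\bb K\cap\bb L_j)\backslash\bb L_j\big)
=H^*(\frl_j,L_j\cap K;\bb C).
\]
This proves \eqref{extaq}.

\subsection{Comparison with Dirac cohomology}
Fix a Borel subalgebra of $\frk$. Each closed orbit on $\C B$ contains
exactly one $\theta$-stable Borel subalgebra $\frb$ containing it. Let
$\Lambda_\frb$ be the $\frb$-dominant representative of the
infinitesimal character, and put $\gamma_\frb=\Lambda_\frb-\rho_\frk$.
Distinct $\frb$ give distinct $K^\dagger$-types $E_{\gamma_\frb}$. By
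\cite{HKP}, the Dirac cohomology of $A_\frq(\lambda)$ lies in the tensor
product of the lowest $K$-type with $S$, and
\[
H_D(A_\frq(\lambda))=2^{[l_0/2]}\bigoplus_{\frb\in\Sigma_\frq}E_{\gamma_\frb}.
\]
Write $N(\Sigma)$ for the number of closed orbits in $\Sigma$. It
follows that
\[
\dim\C H(X,Y)=2^{l_0}N(\Sigma_\frq\cap\Sigma_{\frq'}).
\]
On the other hand, the spin module $S_j$ of $\frl_j\cap\frs$ is a sum of
$N(\Sigma_{\frq_j})$ distinct irreducible $\frl_j\cap\frk$-modules, each
with multiplicity $2^{[l_0/2]}$ (\cite{BW}, Section II.6). Since $L_j\cap
K$ is connected,
\[
\dim H^*(\frl_j,L_j\cap K;\bb C)=\dim\twedge(\frl_j\cap\frs)^{L_j\cap K}
=c\,\dim\End_{\frl_j\cap\frk}S_j=2^{l_0}N(\Sigma_{\frq_j}).
\]
By \eqref{extaq} and \eqref{disjoint}, equality holds in \eqref{ineq}.
Proposition \ref{p:compare} now gives \eqref{hodge}.

It remains to find the action of $\theta$. Let $\tau$ be the operator
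$\varphi\otimes\omega\mapsto\theta\varphi\theta^{-1}\otimes\omega$ on
$\C C(X,Y)$. It preserves degrees and anticommutes with $\delta$. With
our normalization, $\theta\otimes1$ acts trivially on $H_D(X)$ and
$H_D(Y)$. So $\tau$ acts trivially on $\C H(X,Y)$, and by \eqref{hodge}
it acts trivially on each $\Ext^i(X,Y)$. Since $\theta$ is $(-1)^i$ on
$\twedge^i\frs$, its action on $\C C^i$ is $(-1)^i\tau$. This finishes
the proof of Theorem \ref{t:unitary}.

\section{Two examples}\label{s:examples}

\subsection{$SL(3,\bb C)$}
Here the ranks are unequal and $c=1$. The $\bb K$-orbits on $\C B$
correspond to the Bruhat cells in $SL(3,\bb C)$. The quotient of
$\widetilde{\C B}$ by $\bb K$ is the two-sided quotient of $SL(3,\bb C)$
by a maximal unipotent subgroup. So, up to a shift, \eqref{smooth} is
the Borel-Moore homology of an intersection of closures of Bruhat cells.

Let $P_1$ and $P_2$ be the two standard maximal parabolic subgroups. Let
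$X$ and $Y$ be the irreducible modules attached to the smooth varieties
$P_1P_2$ and $P_2P_1$. By \eqref{smooth}, both are in the block of the
trivial module. Put $U_i=P_i\cap SU(3)\cong U(2)$ and $T=U_1\cap U_2$.
By the Iwasawa decomposition we may replace each $P_i$ by $U_i$ when
computing total dimensions.

We have $U_1U_2\cong U_1\times_TU_2\cong SU(2)\times SU(2)$. So
$\Ext^*(X,X)$ has dimension $4$, and the same holds for $Y$. By
\eqref{ineq} and the Cauchy-Schwarz inequality, $\dim\C H(X,Y)\le4$.

On the other hand, $P_1P_2\cap P_2P_1=P_1\cup P_2$. The image of
$H^*(U_1)\oplus H^*(U_2)$ in $H^*(T)$ is $H^0(T)\oplus H^1(T)$, which has
dimension $3$. By the Mayer-Vietoris sequence,
\[
\dim\Ext^*(X,Y)=\dim H^*(U_1\cup U_2)=(8-3)+(4-3)=6 .
\]
So \eqref{hodge} fails for this pair.

\subsection{$SO_0(4,3)$}
Here $K=SO(4)\times SO(3)$ and the ranks are equal. We write weights as
$(x_1,x_2\,|\,x_3)$. Let $\frq$ be defined by $(1,0\,|\,0)$, so that
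$L=SO(2)\times SO_0(2,3)$. Put
\[
X_0=A_\frq(0),\qquad X=A_\frq(\lambda),\quad\lambda=(-1,0\,|\,0).
\]
The infinitesimal character $(\frac32,\frac32,\frac12)$ of $X$ is
singular for the first simple root $\alpha$ only. The module $X$ is
the translate of $X_0$ to this wall. It is in the weakly good range,
so it is unitary, and it is irreducible because it is nonzero
\cite{KV}.

\begin{proposition}
$H_D(X)$ is a sum of two distinct $K^\dagger$-types, each occurring
once, but $\Ext^5(X,X)\ne0$. In particular, \eqref{hodge} fails for the
pair $(X,X)$.
\end{proposition}
\begin{proof}
Label representations of
$\frk\cong\fk{sl}_2\oplus\fk{sl}_2\oplus\fk{so}_3$ by their spins
$(a,b;n)$. By the Blattner formula, the $K$-types of $X$ are the
$(1+\frac k2,1+\frac k2;n)$ with $0\le n\le k$ and $k-n$ even, each
with multiplicity one. The spin module is the sum of
\[
(\tfrac32,0;0),\quad(1,\tfrac12;1),\quad(\tfrac12,0;2),\quad
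(0,\tfrac32;0),\quad(\tfrac12,1;1),\quad(0,\tfrac12;2).
\]
Vogan's conjecture allows only
$\gamma+\rho_\frk=(\frac32,\pm\frac12\,|\,\frac32)$, that is, the
$K^\dagger$-types $(\frac12,0;1)$ and $(0,\frac12;1)$. By the
Clebsch-Gordan rule, the first occurs exactly once in $X\otimes S$,
namely in $(1,1;0)\otimes(\frac12,1;1)$. The second is symmetric to it.
Since $D^2=0$ on these components, so is $D$. This proves the claim
about $H_D(X)$, and shows that $\C H(X,X)$ has no odd part.

Let $\Theta$ be the translate of $X$ back to the trivial infinitesimal
character. By adjunction, $\Ext^*(X,X)=\Ext^*(X_0,\Theta)$. By
\cite{V2}, Section 7.3, and \cite{V3}, there are exact sequences
\[
0\to\Theta'\to\Theta\to X_0\to0,\qquad 0\to X_0\to\Theta'\to U\to0,
\]
where $U$ is the module corresponding to $B_\alpha\C X_0$. Hence
\begin{equation}\label{ext5}
\dim\Ext^5(X,X)\ge\dim\Ext^5(X_0,U)-\dim\Ext^4(X_0,X_0)-\dim\Ext^6(X_0,X_0).
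\end{equation}
The compact dual symmetric space of $L$ is a three-dimensional quadric.
So by \eqref{extaq}, $e_{X_0,X_0}(t)=1+t^2+t^4+t^6$.

View $\C B$ as the variety of isotropic flags $l_1\subset l_2\subset
l_3$ in $\bb C^4\oplus\bb C^3$. The map $\pi_\alpha$ forgets $l_1$. The
support of $\C X_0$ is $\Sigma=\{l_1\subset\bb C^4\}$, of dimension $6$.
The restriction of $\pi_\alpha$ to $\Sigma$ is injective outside the
locus $\{l_2\subset\bb C^4\}$. This locus consists of two closed orbits
of dimension $3$, and on it the fibers are projective lines. So
$\pi_\alpha|_\Sigma$ is small and birational onto its image, and $U$ is
irreducible with $d(U)=7$.

Now $P_{\xi,X_0}=1$ if $\xi$ is the trivial local system on an orbit in
$\Sigma$, and $P_{\xi,X_0}=0$ for all other $\xi$. For $\xi$ of the
first kind, $P_{\xi,U}=1+q$ on the two closed orbits above, and
$P_{\xi,U}=1$ otherwise. Theorem \ref{t:main} applies to $X_0$, because
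$H_D(X_0)\neq0$. Formula \eqref{formula} gives
\[
e_{X_0,U}(t)=t\,e_{X_0,X_0}(t)+2t^5=t+t^3+3t^5+t^7 .
\]
So the right side of \eqref{ext5} equals $1$.
\end{proof}

\end{document}
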